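\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Qh}{Q_{\mathrm{halt}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\title{Planar Billiards Compute with a Floor and a Ceiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Miranda and Ramos that every reversible Turing machine is simulated by a bounded planar billiard with finitely piecewise smooth boundary. Our table is a tall rectangle with small bumps on its floor and ceiling. A step of the machine is one trip from the floor to the ceiling and back, and a single formula produces all the bumps. The table has no obstacles, which answers a question of the same authors.
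\end{abstract}

\maketitle

\subsection*{Significance statement}
One ball bouncing in a plane region can carry out any algorithm. The known construction resembles a circuit, with separate components joined by corridors. We show that two nearly flat mirrors facing each other are enough. The argument can then be checked in full in a few pages, and it places undecidable motion in tables arbitrarily close to a square.

\section{Introduction}

A billiard is specified by nothing more than a region of the plane, and so every feature of its dynamics must come from the shape of the wall. The work of Birkhoff on convex tables \cite{Birkhoff} and of Sinai on dispersing ones \cite{Sinai} shows how much that shape can do. It can even compute, in which case Turing's theorem \cite{Turing} makes simple questions about individual trajectories undecidable.

The first mechanical and optical computers of this kind needed more than one particle in a plane. Fredkin and Toffoli used many colliding balls \cite{FT}, while Moore \cite{Moore1,Moore2} and Reif, Tygar and Yoshida \cite{RTY} worked in three dimensions. Adejoh, Jakoby, Mohanty and Schindelhauer obtained planar models using moving walls and one-way gates \cite{pinball}, or ideal lenses in the paraxial approximation \cite{ABCD}. For ordinary planar billiards, the result is due to Miranda and Ramos \cite[Theorem~2]{MR}, whose proof is the only earlier one we know.

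That proof thickens the state graph of the machine into a system of corridors. Parabolic walls move the head. Oscillating walls split a beam according to the scanned symbol, and are tilted when the symbol must be rewritten. Further walls restore the direction of the beams and merge them again. Unwanted collisions with the oscillating walls are treated by a case analysis, after which these walls are smoothed and the components are connected.

\emph{Here we prove the same theorem, with the same encoding of tape and head, using one component and no corridors.} We place the codes of all computation states on a single line. There, a whole step of the machine is an affine map on each of countably many well separated intervals. We realize each affine map by one mirror on the ceiling of a tall rectangle and one on its floor. The particle leaves the second mirror vertically, ready for the next step, so nothing has to be routed or merged. Unwanted collisions are excluded all at once, because the rays are steep and the two walls are nearly flat.

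Several ingredients are borrowed. The encoding is that of \cite{MR}. Viewing a machine as a piecewise affine map on Cantor blocks goes back to Moore \cite{Moore1,Moore2}; see \cite{CMPP} for the use of reversibility to keep the image blocks disjoint. Pairs of parabolic mirrors rescale beams in \cite{Moore1,RTY,MR}. The formula for our mirrors is the affine, one-dimensional case of the periscope theorem of Plakhov, Tabachnikov and Treschev \cite[Theorem~1]{PTT}, whose proof also contains the comparison of steep rays with flat mirrors. They handle finitely many pieces by stacking the pairs of mirrors at different heights \cite[Proposition~2]{PTT}. What we add is that the infinitely many pairs needed for a whole step can be placed at the \emph{same} two heights, where they join into two Lipschitz graphs. The proof of the main theorem below relies on none of these results.

\medskip
\noindent\textbf{Outline.}
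Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:main} states and proves the theorem and derives its consequences. Section~\ref{sec:physical} interprets the table as a slightly rough square, and Section~\ref{sec:conclusions} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Billiards}
A table $B\subset\R^2$ is \emph{finitely piecewise smooth} if its boundary is a $C^\infty$ curve away from finitely many singular points. A particle travels through $B$ along straight lines at unit speed. At a smooth boundary point with unit normal $n$, its velocity $v$ becomes $v-2\langle v,n\rangle n$. This defines the billiard flow $\varphi_r$ along trajectories that avoid the singular points. The phase space $\mathcal P_B$ is $B\times S^1$, with incoming and outgoing velocities identified at the boundary.

We need the reflection law in only one case. Put $e=(0,1)$. A wall of slope $m$ has normal $(-m,1)/\sqrt{1+m^2}$, so reflection in it exchanges the two velocities
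\begin{equation}\label{eq:reflection}
e\qquad\text{and}\qquad v_m=\frac{(2m,\;m^2-1)}{1+m^2}.
\end{equation}

\subsection{Turing machines}\label{sec:machines}
A Turing machine $M=(Q,q_0,\Qh,\delta)$ has a finite set of states $Q$, an initial state $q_0$, a set of halting states $\Qh\subsetneq Q$, and a transition function
\[
\delta:(Q\setminus\Qh)\times\{0,1\}\to Q\times\{0,1\}\times\{-1,1\}.
\]
Let $\Lambda\subset\{0,1\}^{\Z}$ be the set of finitely supported tapes, with the product topology. A \emph{computation state} is an element $(t,q,k)$ of $\cS=\Lambda\times Q\times\Z$, where $k$ is the head position and the last two factors are discrete. Let $\cS^\circ$ consist of the computation states with $q\notin\Qh$. The step map $\Delta_M:\cS^\circ\to\cS$ is
\[
\Delta_M(t,q,k)=(t',q',k+\varepsilon)\qquad\text{if }\delta(q,t_k)=(q',b,\varepsilon),
\]
where $t'$ is $t$ with $t_k$ replaced by $b$. The machine is \emph{reversible} if $\Delta_M$ is injective.

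We keep the standing convention of \cite[Remark~1]{MR} that no transition enters $q_0$. It is also assumed there that $\Qh$ is a single state $q_f$, but we do not need this.

\subsection{Simulation of Turing machines by billiards}
The following is \cite[Definition~3]{MR} for a billiard flow, stated one step at a time. As in the construction given there, the flow is compared with the machine until the machine halts; see also Remark~\ref{rem:conventions}.

\begin{definition}\label{def:simulation}
The billiard flow of $B$ \emph{simulates} $M$ if there are a continuous injection $\Phi:\cS\to\mathcal P_B$ and a computable function $\tau:\cS^\circ\to(0,\infty)$ such that, for all $s\in\cS^\circ$,
\[
\varphi_{\tau(s)}(\Phi(s))=\Phi(\Delta_M(s)),
\qquad
\varphi_r(\Phi(s))\notin\Phi(\cS)\quad\text{for }0<r<\tau(s).
\]
The map $\Phi$ must be \emph{constructible}: some algorithm, given $s$, returns the exact coordinates of $\Phi(s)$ in finite time. A billiard that simulates a universal machine is \emph{Turing complete}.
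\end{definition}

\section{Turing completeness with a floor and a ceiling}\label{sec:main}

We first state the theorem and describe the table, and then prove three short lemmas from which the theorem follows. Write $I=[0,1]$, and let $x_{t,k}\in I$ be the rational code of a tape and a head position used in \cite{MR}, which we recall in Section~\ref{sec:encoding}.

\begin{theorem}\label{thm:main}
Every reversible Turing machine $M$ as in Section~\ref{sec:machines} is simulated by the billiard flow of an explicitly constructible, bounded, finitely piecewise smooth table $B\subset\R^2$. There are embeddings $\Phi_q:I\hookrightarrow B$, for $q\in Q$, with the following properties.
\begin{enumerate}
\item $\Phi_{q_0}(I)\subset\partial B$. Each $\Phi_{q_0}(x_{t,k})$ is a rational point at which $\partial B$ is smooth, so a particle can be launched from it orthogonally to $\partial B$.
\item If $(t^{(n)},q_n,k_n)=\Delta_M^n(t,q_0,k)$, then this particle visits the points $\Phi_{q_n}(x_{t^{(n)},k_n})$ in the order $n=0,1,2,\dots$, and meets the sections $\Phi_q(I)$ nowhere in between.
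\item The map $(t,q,k)\mapsto\Phi_q(x_{t,k})$ is injective, and both it and its inverse can be computed exactly in finite time. Thus tape, state and head position can be read off whenever the particle meets a section.
\item $\Phi_{q_f}(I)\subset\partial B$ for each $q_f\in\Qh$, and the particle reaches $\Phi_{q_f}(I)$ if and only if the computation halts in the state $q_f$.
\end{enumerate}
Moreover, $B$ is homeomorphic to a closed disc, each step of $M$ takes two reflections, and $\Phi$ and $\tau$ take rational values.
\end{theorem}

Apart from the last sentence, this is \cite[Theorem~2]{MR}. Throughout the proof we label the states by odd integers and fix a width and a height:
\[
Q=\{1,3,\dots,2N-1\},\qquad W=2N,\qquad H=100\,W.
\]
The table is the rectangle $[0,W]\times[0,H]$ with bumps added to its horizontal sides. A computation state $s$ is represented by a particle leaving the floor vertically at a certain abscissa $\xi(s)$. The ceiling aims the particle at the point of the floor with abscissa $\xi(\Delta_M(s))$, and the floor turns it vertical again; see Figure~\ref{fig:table}.

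\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\draw[thick,rounded corners=2pt] (0,0)--(3,0)--(3.25,0.06)--(3.75,-0.06)--(4,0)--(5,0)--(5.25,-0.1)--(5.75,0.1)--(6,0)--(7,0);
\draw[thick,rounded corners=2pt] (0,4)--(1,4)--(1.25,3.9)--(1.75,4.1)--(2,4)--(5,4)--(5.25,4.06)--(5.75,3.94)--(6,4)--(7,4);
\draw[thick] (0,0)--(0,4) (7,0)--(7,4);
\draw[blue,->] (1.5,0)--(1.5,4);
\draw[blue,->] (1.5,4)--(5.5,0);
\draw[red,->] (5.5,0)--(5.5,4);
\draw[red,->] (5.5,4)--(3.5,0);
\node[below] at (1.5,-0.1) {\small $\xi(s)$};
\node[below] at (3.5,-0.1) {\small $\xi(\Delta_M^2(s))$};
\node[below] at (5.6,-0.1) {\small $\xi(\Delta_M(s))$};
\end{tikzpicture}
\caption{Two steps of a computation. The actual table is much taller, and only the four bumps in use are drawn.}
\label{fig:table}
\end{figure}

\begin{remark}
Miranda and Ramos ask whether a machine can be simulated with fewer obstacles than the first Betti number of its state graph \cite[Remark~3]{MR}. By Theorem~\ref{thm:main}, no obstacle is ever needed.
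\end{remark}

\subsection{Cantor encoding on a single line}\label{sec:encoding}
List the tape cells in the order $0,-1,1,-2,2,\dots$, so that cell $i$ has rank $\nu(i)=2i+1$ if $i\ge0$ and $\nu(i)=-2i$ if $i<0$. Define disjoint intervals of length $|I_k|=3^{-1-|k|}$ by
\[
I_k=[3^{k-1},\,2\cdot3^{k-1}]\quad(k\le0),\qquad I_k=1-I_{-k}\quad(k>0),
\]
and let $\alpha_k$ be the increasing affine map taking $I$ onto $I_k$. Put
\[
x_t=2\sum_{i\in\Z}t_i\,3^{-\nu(i)},\qquad x_{t,k}=\alpha_k(x_t),\qquad \xi(t,q,k)=q+x_{t,k}.
\]
The \emph{code} $\xi:\cS\to(0,W)\setminus\Z$ is continuous and takes rational values, which can be computed exactly. It can also be inverted exactly: $q$ is the integer part of the code, $k$ labels the interval $I_k$ containing the fractional part, and $t$ is read from the terminating ternary expansion of $x_t$.

For a binary word $w=w_1\dots w_n$, let $\cS(q,k,w)$ be the set of states $(t,q,k)$ whose cells of rank $1,\dots,n$ spell $w$. Their codes lie in the \emph{block}
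\[
J(q,k,w)=q+\alpha_k(C_w),\qquad\text{where}\quad C_w=2\sum_{j=1}^n w_j3^{-j}+[0,3^{-n}].
\]
The \emph{collar} $J^*$ of a compact interval $J$ is its open neighborhood of radius $|J|/4$. Taking collars preserves inclusions and commutes with affine bijections. The collars will provide the room in which mirrors are smoothed.

\begin{lemma}\label{lem:collars}
If the collars of $J(q,k,w)$ and $J(q',k',w')$ meet, then $q=q'$, $k=k'$, and one of $w,w'$ is a prefix of the other. In particular, a code that lies in the collar of a block lies in the block.
\end{lemma}

\begin{proof}
We have $I_k^*=(3^k/4,\,3^{k+1}/4)$ for $k\le0$ and $I_k^*=1-I_{-k}^*$ for $k>0$. These are disjoint subsets of $(0,1)$, so $q=q'$ and $k=k'$. If neither word were a prefix of the other, $C_w$ and $C_{w'}$ would lie in opposite outer thirds of $C_u$, where $u$ is their longest common prefix. But those thirds have disjoint collars. For the last assertion, compare the given block with the block that contains the code and has a word of the same length.
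\end{proof}

\subsection{A computational step as a pair of reflections}
Call $J(q,k,w)$ a \emph{source block} if $q\notin\Qh$ and $w$ has length $\nu(k)$. The last letter of $w$ is then the symbol under the head, and the corresponding sets $\cS(q,k,w)$ partition $\cS^\circ$. Given a source block $J=J(q,k,w)$, write $\delta(q,w_{\nu(k)})=(q',b,\varepsilon)$, and let $w'$ be $w$ with its last letter replaced by $b$. The \emph{target} of $J$ is
\[
J'=J(q',k+\varepsilon,w').
\]
Let $f_J:\R\to\R$ be the increasing affine map taking $J$ onto $J'$. It has rational coefficients, and its slope $3^{|k|-|k+\varepsilon|}$ is $3$ or $1/3$.

\begin{lemma}\label{lem:step}
If $J=J(q,k,w)$ is a source block and $s\in\cS(q,k,w)$, then $f_J(\xi(s))=\xi(\Delta_M(s))$. Distinct source blocks have disjoint collars, and so do their targets.
\end{lemma}

\begin{proof}
The map $\Delta_M$ takes $\cS(q,k,w)$ onto $\cS(q',k+\varepsilon,w')$ and does not change the cells of rank greater than $\nu(k)$. These cells determine the relative position of a code within $J$ or $J'$, which proves the formula. The collars of source blocks are disjoint by Lemma~\ref{lem:collars}, since $k$ determines the length of $w$. Suppose that the targets of two distinct source blocks had intersecting collars. By Lemma~\ref{lem:collars}, their sets of states would have a common element. That element would have two preimages under $\Delta_M$, contradicting reversibility.
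\end{proof}

We now build the two mirrors for $f_J$. Fix a computable $C^\infty$ function $\chi:\R\to[0,1]$ that equals $1$ near $[-\frac12,\frac12]$, has support in $(-\frac34,\frac34)$, and satisfies $|\chi'|\le5$. A slightly mollified trapezoid will do.

\begin{lemma}\label{lem:mirrors}
Let $J$ be a source block and $f=f_J$. One can construct a rational number $c\ge H$ and smooth functions $g_J,h_J:\R\to\R$, supported in the collars of $J$ and $J'$ respectively, with $|g_J'|,|h_J'|\le1/9$ and the following property. For $x\in J$ and $m=(f(x)-x)/c$,
\begin{gather}
g_J'(x)=h_J'(f(x))=m,\qquad |m|\le\tfrac1{100},\label{eq:slopes}\\
\bigl(f(x),\,h_J(f(x))\bigr)-\bigl(x,\,H+g_J(x)\bigr)=\tfrac c2\,(2m,\;m^2-1).\label{eq:chord}
\end{gather}
The restrictions $g_J|_J$ and $h_J|_{J'}$ are quadratic polynomials with rational coefficients.
\end{lemma}

\begin{proof}
Let $\lambda\in\{3,\frac13\}$ be the slope of $f$, and let $a$ and $\ell$ be the midpoint and length of $J$. For $c\ge H$ put $m(x)=(f(x)-x)/c$, and define a quadratic polynomial $p$ by
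\begin{equation}\label{eq:p}
(\lambda-1)\,p(x)-H=\tfrac c2\,\bigl(m(x)^2-1\bigr).
\end{equation}
Since $m'=(\lambda-1)/c$, differentiation gives $p'=m$.

The value $p(a)$ depends continuously on $c$ and vanishes for $c=H+\sqrt{H^2+(f(a)-a)^2}$. We may therefore take for $c$ the first rational number, in a fixed computable enumeration, with $c\ge H$ and $|p(a)|\le\ell/100$. Both $J^*$ and $f(J^*)$ lie in $[0,W]$, so on $J^*$ we have $|p'|=|m|\le W/H=1/100$, and hence $|p|\le\ell/50$. Define
\[
g_J(x)=\chi\Bigl(\frac{x-a}{\ell}\Bigr)\,p(x),\qquad h_J(f(x))=\lambda\,g_J(x)\qquad(x\in\R).
\]
The supports are as stated, $h_J'(f(x))=g_J'(x)$ for all $x$, and
\[
|g_J'|\le\frac5\ell\cdot\frac{\ell}{50}+\frac1{100}<\frac19 .
\]
Near $J$ we have $g_J=p$. Thus \eqref{eq:slopes} follows from $p'=m$, and the two coordinates of \eqref{eq:chord} are the definition of $m$ and equation \eqref{eq:p}.
\end{proof}

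\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The table.} Summing over all source blocks, set
\[
g=\sum_J g_J,\qquad h=\sum_J h_J,\qquad
B=\{(x,y):\ 0\le x\le W,\ \ h(x)\le y\le H+g(x)\}.
\]
By Lemma~\ref{lem:step}, the terms of each sum are supported in disjoint collars. Hence $g=g_J$ near $J$ and $h=h_J$ near $J'$. For the same reason every finite partial sum is $\frac19$-Lipschitz, and therefore so are $g$ and $h$. Both vanish at the integers, so $|g|,|h|<1$. Thus $h<H+g$, and $B$ is bounded and homeomorphic to a closed disc.

Only finitely many source blocks and targets have a given head position $k$, and their collars approach the integers as $|k|\to\infty$. Both sums are therefore locally finite on $\R\setminus\Z$. It follows that $\partial B$ is smooth except possibly at the $2W+2$ points of the floor and ceiling with integer abscissa.

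The construction is explicit. Each bump is computed from its block and one value of $\delta$, without running the machine. The bumps of source blocks with head position $k$ have height less than $3^{-|k|}$, so $g$ and $h$ are computable functions.

\smallskip
\emph{The encoding.} Define embeddings with disjoint images in the floor, and a map to phase space, by
\[
\Phi_q(x)=\bigl(q+x,\;h(q+x)\bigr),\qquad \Phi(t,q,k)=\bigl(\Phi_q(x_{t,k}),\,e\bigr).
\]
The abscissa of $\Phi(s)$ is $\xi(s)$. Hence $\Phi$ is continuous and injective, and $s$ can be recovered exactly from the position of the particle. To find the ordinate $h(\xi(s))$, inspect the finitely many targets with the same head position as $s$. If one of them contains $\xi(s)$, the ordinate is the value at $\xi(s)$ of a known rational polynomial. Otherwise it is $0$, by Lemma~\ref{lem:collars}. Thus $\Phi$ is rational and constructible, and (3) holds.

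\smallskip
\emph{One step.} Let $s\in\cS^\circ$, let $J$ be the source block containing $u=\xi(s)$, and let $c$ and $m$ be as in Lemma~\ref{lem:mirrors} for the point $u$. By Lemma~\ref{lem:step}, $u'=f_J(u)$ is the code of $\Delta_M(s)$. Put
\[
P=(u,\,H+g(u)),\qquad P'=(u',\,h(u')).
\]
Both are smooth boundary points, since codes are not integers. Starting from $\Phi(s)$, the particle rises through the interior of $B$ to $P$. By \eqref{eq:slopes} the ceiling has slope $m$ there, so by \eqref{eq:reflection} the particle leaves with velocity $v_m$. By \eqref{eq:chord} it is then heading for $P'$.

It meets no wall on the way. Indeed, its abscissa stays between $u$ and $u'$, away from the side walls. Since $1-m^2>|2m|$, it descends faster than it moves sideways. As $g$ and $h$ are $\frac19$-Lipschitz, both
\[
y-H-g(x)\qquad\text{and}\qquad y-h(x)
\]
decrease strictly along the segment from $P$ to $P'$. The first starts at $0$ and the second ends at $0$, so the open segment lies in the interior of $B$.

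At $P'$ the floor also has slope $m$, so the velocity changes back from $v_m$ to $e$. The particle is now at $\Phi(\Delta_M(s))$, after two reflections and a time
\[
\tau(s)=H+g(u)-h(u)+\tfrac c2\,(1+m^2),
\]
which is rational and exactly computable. In between it has not touched the floor, so it has met neither a section nor $\Phi(\cS)$. This verifies Definition~\ref{def:simulation}.

\smallskip
\emph{Starting and halting.} No transition enters $q_0$, so $h$ vanishes on $q_0+I$. Thus $\Phi_{q_0}(I)$ is a horizontal segment of $\partial B$ with inward normal $e$. This proves (1), and (2) follows by iterating the step above. All sections lie in $\partial B$, and they are disjoint. By (2), a computation that halts in $q_f$ brings the particle to $\Phi_{q_f}(I)$. The particle then rises to a horizontal part of the ceiling, because no source block lies in $q_f+I$. It retraces its path to the starting point, where it is reversed again, and so it meets no other halting section. If the computation never halts, its steps fill all positive time, since $\tau\ge H$, and by (2) the particle meets no halting section at all. This proves (4).
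\end{proof}

\begin{remark}\label{rem:conventions}
The convention on $q_0$ was used only in the last paragraph. The verification of Definition~\ref{def:simulation} needs only that $\Delta_M$ be injective where it is defined. In particular, if $\delta$ is also defined on halting states and $\Delta_M$ is injective on all of $\cS$, then allowing every $q$ in the source blocks gives the simulation identity for every $s\in\cS$.
\end{remark}

Every Turing machine can be simulated by a reversible one \cite{Bennett}, which may be taken to have one tape and two symbols \cite{MSG}. Starting from a universal machine, we obtain the following.

\begin{corollary}
Some bounded, simply connected, finitely piecewise smooth planar table has a Turing complete billiard flow.
\end{corollary}

The undecidability of periodicity found in \cite{MR} also carries over to our tables.

\begin{corollary}
In the table of Theorem~\ref{thm:main}, the trajectory launched orthogonally from the rational point $\Phi_{q_0}(x_{t,0})$ is periodic if and only if $M$ halts on $t$. Hence periodicity of these trajectories is undecidable whenever the halting problem of $M$ is.
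\end{corollary}

\begin{proof}
If $M$ halts, we have just seen that the particle runs back and forth along one finite path. If it does not, then by (2) the particle never returns to $\Phi_{q_0}(I)$, because no transition enters $q_0$.
\end{proof}

\section{Physical interpretation}\label{sec:physical}

Optically, the table is a cavity between two almost parallel mirrors, and the program is stored in their roughness. This roughness can be made as slight as we wish. Replacing $100$ by an integer $L\ge100$ throughout gives $H=LW$ and walls with Lipschitz constant at most $11/L$. The computing trajectories never touch the side walls, so the right one may be moved out to $x=H$. After scaling by $1/H$, we obtain the unit square with its horizontal sides altered only over $[0,1/L]$, by graphs of slope at most $11/L$. Turing complete tables therefore occur arbitrarily close to an integrable one, in the Lipschitz sense.

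As in \cite{MR}, the simulation depends on exact initial data and on arbitrarily fine details of the wall. We make no claim that it survives noise or a softening of the walls.

\section{Conclusions}\label{sec:conclusions}

Reading, writing, moving the head and changing state need not be separate geometric operations. Together they form one piecewise affine map of a line, which two facing walls can realize. In particular, the state graph of a machine imposes nothing on the topology of a table that simulates it.

Our table shares one feature with that of Miranda and Ramos: infinitely many small mirrors accumulate at finitely many boundary points. The argument does not decide whether a Turing complete planar table can be smooth everywhere, convex, or bounded by finitely many algebraic arcs.

\end{document}
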